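\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Multiplier ideal sheaves of maximal order]
{Characterization of multiplier ideal sheaves of maximal order for a given Lelong number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the Guan--Zhou characterization of weights of Lelong number one to every integer Lelong number and every codimension. Suppose that the multiplier ideal of a plurisubharmonic germ vanishes to order $k\geq1$, and that the multiplier ideal of a tangent of the germ is trivial outside codimension $p$. Then the Lelong number is at least $k+p-1$. For $p=1$, equality holds exactly for the sum of a divisor of multiplicity $k$ and a weight with zero Lelong number. For $p\geq2$, it holds exactly when the points with Lelong number at least $k+p-1$ form a submanifold of codimension $p$ on which this value is attained. We also determine all multiplier ideals of weights with Lelong number at most two.
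\end{abstract}

\maketitle

\section{Introduction}

Let $u\not\equiv-\infty$ be a plurisubharmonic (psh) function near the origin $o\in\C^n$, and let $\nu(u,z)$ be its Lelong number at $z$. The holomorphic germs $f$ for which $|f|^2e^{-2u}$ is locally integrable form a coherent sheaf, the multiplier ideal sheaf of Nadel \cite{Nadel}. Unless another point is specified, $\I(u)$ denotes its stalk at the origin. We write $\m$ for the maximal ideal of the local ring under consideration, and $V(J)$ for the zero set of an ideal $J$.

For Lelong numbers up to one, $\I(u)$ is described by two theorems.

\begin{Theorem}\label{t:skoda}(Skoda \cite{Skoda})
If $\nu(u,o)<1$, then $\I(u)=\OO_o$.
\end{Theorem}

\begin{Theorem}\label{t:GZ}(Guan--Zhou \cite{GZ}; see \cite{BM,FJ} for $n=2$)
If $\nu(u,o)=1$ and $\I(u)\subset\m$, then $\{z:\nu(u,z)\geq1\}$ is a smooth hypersurface near $o$.
\end{Theorem}

What happens for larger Lelong numbers? In general, $\I(u)\subset\m^k$ forces $\nu(u,o)\geq k$. The weight $\log|f|$ with $\ord f=k$ attains this bound. In codimension $p$, the weight $(k+p-1)\log|(z_1,\dots,z_p)|$ has multiplier ideal $(z_1,\dots,z_p)^k$, and its coefficient cannot be lowered. These examples lead to the following

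\begin{Problem}\label{p:main}
Which weights with $\I(u)\subset\m^k$ have the smallest Lelong number allowed by the codimension of their singularity? What is $\I(u)$ for such a weight?
\end{Problem}

There are two close earlier results. De Fernex, Ein and Musta\c{t}\u{a} \cite{DEM} treated the case where $k=1$ and $u=c\log|f|$, with $f$ a tuple of homogeneous polynomials of the same degree and $c$ its log canonical threshold. They proved that $\nu(u,o)\geq p:=\operatorname{codim}V(\I(u))$, and that equality forces $f$ to depend on only $p$ linear forms. Guan and Zhou \cite{GZres} proved that $\dim V(\I(u))\geq n-p$ if a jumping number equal to $1$ is unchanged by restriction to a $p$-plane. For the first jumping number, they also showed that $V(\I(u))$ is smooth if its section by the plane is smooth, and they noted that this fails for higher jumping numbers.

Guan and Li \cite{GL} listed the multiplier ideals of weights having log canonical threshold one on a surface. A different extension of Theorem \ref{t:GZ}, again concerning the first jumping number, is the study of equality in the Demailly--Pham inequality \cite{DP}; see \cite{Rash,Baily1,Baily2,Mixed}.

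To make Problem \ref{p:main} precise, call a psh germ $\varphi$ on $(\C^p,0)$ with Lelong number $\nu$ \emph{ordinary} if there is $c_0>1$ such that
\begin{equation}\label{e:ord}
e^{-2c_0(\varphi-\nu\log|w|)}|w|^{-2p+\e}\quad\text{is integrable near $0$ for every }\e>0.
\end{equation}
For a logarithmically homogeneous $\varphi$, this just says that $e^{-2\varphi}$ is locally integrable outside the origin. Let $p(u)$ be the largest dimension of a germ of submanifold $L\ni o$ such that $\nu(u|_L,o)=\nu(u,o)$ and $u|_L$ is ordinary.

Every $u$ has $1\leq p(u)\leq n$ (Lemma \ref{l:ord}). Moreover, $p(u)\geq p$ as soon as $V(\I(\hat u))$ has codimension at least $p$ for one tangent $\hat u$ of $u$ (Proposition \ref{p:tangent}). For $u=c\log|f|$, the tangent is obtained by replacing $f$ by its initial form.

We solve Problem \ref{p:main} for all $n$, $k$ and $p$.

\begin{Theorem}\label{t:main}(main theorem)
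Let $u$ be psh near $o\in\C^n$, and put $\nu=\nu(u,o)$. Let $k\geq1$ and $1\leq p\leq p(u)$ be integers. If $\I(u)\subset\m^k$, then
$$\nu\geq k+p-1.$$
Assume that $\nu=k+p-1$.

$(1)$ If $p=1$, then $\I(u)\subset\m^k$ if and only if $u=\log|f|+v$, where $f$ is holomorphic of order $k$ and $v$ is psh with $\nu(v,o)=0$. In this case $\I(u)=(f)$.

$(2)$ If $p\geq2$, then $\I(u)\subset\m^k$ if and only if $Z=\{z:\nu(u,z)\geq\nu\}$ is a submanifold of codimension $p$ near $o$. In this case $\I(u)=I_Z^k$, where $I_Z$ is the ideal of $Z$.
\end{Theorem}

Part $(1)$ applies to every weight with positive integer Lelong number, and Theorem \ref{t:GZ} is the case $k=p=1$. Part $(1)$ is a short step from the dimension estimate of \cite{GZres}, and for $k=1$ the smoothness of $V(\I(u))$ in $(2)$ also follows from \cite{GZres}. The main work is to prove that, for $p\geq2$ and every $k$, the whole Lelong number propagates along a single smooth germ.

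The multiplier ideals in the next interval of Lelong numbers can also be listed. We use the convention $\I(-\infty)=0$.

\begin{Theorem}\label{t:two}
Let $u$ be psh near $o\in\C^n$.

$(1)$ If $1\leq p\leq p(u)$ and $\nu(u,o)<p+1$, then in suitable coordinates
\begin{equation}\label{e:list}
\I(u)=(z_1,\dots,z_p)+\I(v)\OO_o,
\end{equation}
where $v(z_{p+1},\dots,z_n)$ is psh or identically $-\infty$. Conversely, for each $\nu\in(p,p+1)$, every proper ideal of this form comes from a weight with $\nu(u,o)=\nu$ and $p(u)\geq p$.

$(2)$ The multiplier ideals of the weights with $\nu(u,o)\leq2$ are exactly the ideals \eqref{e:list} with $p=1$ and the principal ideals of order two.
\end{Theorem}

We do not obtain such a list for ideals of order at least two and non-integer Lelong numbers.

Section 2 collects the tools. In Section 3, we prove the main theorem. Section 4 relates $p(u)$ to tangents and gives reformulations for ideals and for currents on projective space. Theorem \ref{t:two} is proved in Section 5.

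\section{Some preparatory results}

For a tuple $f$ of functions, $|f|$ is its Euclidean norm. The image of an ideal $J$ under restriction to $L$ is denoted by $J|_L$. Integrals are taken with respect to Lebesgue measure.

\subsection{Known results}

\begin{Theorem}\label{t:siu}(Siu \cite{Siu})
The sets $\{z:\nu(u,z)\geq c\}$, $c>0$, are analytic. If $f$ is irreducible and $\nu(u,\cdot)\geq1$ on $\{f=0\}$, then $u-\log|f|$ extends to a psh function. For almost every line $L$ through $o$, one has $\nu(u|_L,o)=\nu(u,o)$.
\end{Theorem}

\begin{Theorem}\label{t:open}(strong openness, \cite{GZopen})
$\I((1+\delta)u)=\I(u)$ for small $\delta>0$.
\end{Theorem}

By H\"older's inequality, it follows that $\I(u+\delta\psi)=\I(u)$ for any psh $\psi\not\equiv-\infty$ and small $\delta>0$.

We use the Ohsawa--Takegoshi theorem \cite{OT} through three standard consequences.

\begin{Theorem}\label{t:OT}(see \cite{DemOT,Dem})
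$(1)$ If $t$ is a coordinate function and $0\leq s<1$, then $\I(u|_{t=0})\subset\I(u+s\log|t|)|_{t=0}$.

$(2)$ For every holomorphic map germ $\Phi$ between manifolds, $\I(u\circ\Phi)$ is contained in the ideal generated by $\Phi^*\I(u)$.

$(3)$ If the tuple $f$ generates $\I(u)$, then $u\leq\log|f|+O(1)$.
\end{Theorem}

Here $(2)$ is the restriction formula applied to the graph of $\Phi$.

\begin{Theorem}\label{t:DK}(Demailly--Koll\'ar \cite{DK}, combined with Theorem \ref{t:open})
Suppose that psh functions $\varphi_j$ converge in $L^1_{loc}$ to a psh function $\varphi$, and that $e^{-2\varphi}$ is integrable near a compact set $K$. Then $e^{-2\varphi_j}\to e^{-2\varphi}$ in $L^1(K)$.
\end{Theorem}

\begin{Theorem}\label{t:B}(Berndtsson \cite{Bern})
Let $B$ and $\Delta$ be balls, and let $\varphi$ be smooth and strictly psh near $\overline{B\times\Delta}$. Then the bundle over $\Delta$ whose fibre at $t$ is the Bergman space of $B$ with weight $e^{-2\varphi(\cdot,t)}$ is Nakano positive.
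\end{Theorem}

The next observation comes from Demailly's equisingular approximation; compare \cite[Proposition 2.1]{GZ}.

\begin{Lemma}\label{l:trick}
Let $f\neq0$ be a tuple of elements of $\I((1+\delta)u)$, where $\delta>0$. Then $e^{-2u}$ is integrable on $\{\delta u\leq\log|f|\}$ near $o$. Consequently,
$$\I((1-\delta\eta)u+\eta\log|f|)\subset\I(u)\qquad(0<\eta<1/\delta).$$
\end{Lemma}

\begin{proof}
On this set, $e^{-2u}\leq|f|^2e^{-2(1+\delta)u}$. Outside it, $u\geq(1-\delta\eta)u+\eta\log|f|$.
\end{proof}

\subsection{Ordinary weights}

\begin{Lemma}\label{l:ord}
$(1)$ Every subharmonic germ $\varphi\not\equiv-\infty$ on $(\C,0)$ is ordinary. Hence $p(u)\geq1$.

$(2)$ Let $\varphi$ be ordinary on $(\C^p,0)$ with Lelong number $\nu$, and let $f\neq0$ be a homogeneous polynomial of degree $d$. There is $\eta_0>0$ such that
$$\m^l\subset\I(c\varphi+a\log|w|+\eta\log|f|)$$
whenever $0<c\leq1$, $a\geq0$, $0\leq\eta\leq\eta_0$, $l\geq 0$ and $c\nu+a+\eta d<l+p$.
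\end{Lemma}

\begin{proof}
$(1)$ The function $\varphi-\nu(\varphi,0)\log|w|$ is subharmonic with zero Lelong number. Theorem \ref{t:skoda}, applied to its multiples, and H\"older's inequality give \eqref{e:ord}. The bound on $p(u)$ follows from Theorem \ref{t:siu}.

$(2)$ Put $\e=2(l+p-c\nu-a-\eta d)$. We must integrate the product of $e^{-2c(\varphi-\nu\log|w|)}$ and $(|w|^d/|f|)^{2\eta}$ against the finite measure with density $|w|^{-2p+\e}$. The first factor is in $L^{c_0}$. The second is homogeneous of degree zero, and it is in $L^{c_0/(c_0-1)}$ when $\eta$ is small in terms of $f$ and $c_0$.
\end{proof}

\subsection{Directional Lelong numbers}

For $(w,t)$ near $0\in\C^p\times\C$, put
$$\theta_\sigma=\log\max(|w|,|t|^\sigma)\quad(0\leq\sigma<\infty),\qquad\theta_\infty=\log|w|.$$

\begin{Lemma}\label{l:theta}
$(1)$ For a psh germ $\varphi$, the pairs $(\lambda,\sigma)$ with $\varphi\leq\lambda\theta_\sigma+O(1)$ form a closed subset of $(0,\infty)\times(0,\infty]$.

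$(2)$ Let $0<\sigma<\infty$. If a monomial $t^jw^\beta$ occurs in an element of $\I(\lambda\theta_\sigma+s\log|t|)$, then $j+1-s+(|\beta|+p)\sigma>\lambda\sigma$.
\end{Lemma}

\begin{proof}
$(1)$ We may assume that $\varphi<0$ on $\{|w|<1,|t|<1\}$. The function $y\mapsto\sup_{\theta_\sigma\leq y}\varphi$ is convex on $(-\infty,0)$. Hence $\varphi\leq\lambda\theta_\sigma+O(1)$ implies $\varphi\leq\lambda\theta_\sigma$ on the whole domain, and this inequality passes to limits. For $\sigma=\infty$, apply it with every finite $\sigma$.

$(2)$ Monomials are orthogonal for this weight, so $t^jw^\beta$ belongs to the ideal. Now integrate over $\{|w|\leq|t|^\sigma\}$.
\end{proof}

We shall also use the Schwarz lemma: a negative psh function on the unit ball, with Lelong number at least $\nu$ at the centre, is at most $\nu\log|w|$.

\subsection{Cutting off along an annulus}

Fix a smooth $\chi_0:\mathbb{R}\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[\log4,\infty)$.

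\begin{Lemma}\label{l:cut}
Let $D$ be a pseudoconvex domain in the unit ball of $\C^p_w$ or of $\C^p_w\times\C_t$. On $D$, let $\varphi$ be psh, let $g$ be holomorphic, and let $0<R\leq1$ be a function with $\log R$ pluriharmonic. Put $\chi=\chi_0(\log(|w|^2/R^2))$. For $0<\e\leq1$ there is a holomorphic $G$ on $D$ with
$$\int_D|G-\chi g|^2e^{-2\varphi}\leq\frac C\e\int_{D\cap\{R\leq|w|\leq2R\}}|g|^2e^{-2\varphi}R^{-2\e},$$
where $C$ is an absolute constant.
\end{Lemma}

\begin{proof}
Put $y=\log(|w|^2/R^2)$ and $\psi=\log(|w|^2+R^2)=\log(1+e^y)+2\log R$. Then $\psi$ is smooth and psh, and $i\partial\bar\partial\psi\geq e^y(1+e^y)^{-2}\,i\partial y\wedge\bar\partial y$ where $w\neq0$. So the squared norm of $\bar\partial\chi$ with respect to $i\partial\bar\partial(\e\psi+|z|^2)$ is at most $C/\e$, where $z$ denotes all the variables. Solve $\bar\partial\xi=g\bar\partial\chi$ with H\"ormander's estimate (see \cite{Dem}) for the weight $2\varphi+\e\psi+|z|^2$. Since $1/2\leq e^{-\e\psi}\leq R^{-2\e}$, the function $G=\chi g-\xi$ has the required property.
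\end{proof}

Our first application turns the failure of an extension into a lower bound for a directional Lelong number. Let $\rho>0$ be rational, and put $\Lambda_\rho=\{|w|\geq|t|^\rho\}$. A \emph{$\rho$-form of degree $d$} is a polynomial $f(w,t)$ with $f(\cdot,0)\neq0$, all of whose monomials $t^jw^\beta$ satisfy $j+\rho|\beta|=\rho d$.

\begin{Proposition}\label{p:key}
Let $\varphi$ be psh near $0\in\C^p\times\C$, and let $m\geq0$ be an integer. Assume that for every $\rho$-form $f$, of degree $d$ say, there is $\eta>0$ such that for every $\e>0$ the function
\begin{equation}\label{e:key}
|w|^{2m}\big(|w|^d/|f|\big)^{2\eta}|t|^{-2+\e}e^{-2\varphi}
\end{equation}
is integrable on $\Lambda_\rho$ near $0$. If $\m^m\not\subset\I(\varphi)|_{t=0}$, then $\varphi\leq(m+p)\theta_\rho+O(1)$.
\end{Proposition}

\begin{proof}
Suppose that the conclusion fails. By Lemma \ref{l:theta}(1), there is $0<\lambda<m+p$ for which $\varphi\leq\lambda\theta_\rho+O(1)$ fails too. Let $A=\{|t|^\rho\leq|w|\leq2|t|^\rho\}$; all sets are taken near $0$. We claim that
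\begin{equation}\label{e:gain}
\int_A|w|^{2m}|t|^{-2-\gamma}e^{-2\varphi}<\infty\quad\text{for some }\gamma>0.
\end{equation}

The function $|t|^y$ is integrable on $A$ exactly when $y+2p\rho>-2$. As $\lambda<m+p$, we can fix $M>1$ so large that
\begin{equation}\label{e:dual}
|t|^{2(m-\lambda)\rho-2-3/M}\in L^{M/(M-1)}(A).
\end{equation}
Give $t$ weight $1$ and each $w_i$ weight $\rho$. By Theorem \ref{t:OT}(3), some $h\in\I(M\varphi)$ has weighted order $b<M\lambda\rho$. Its weighted initial form is $t^jf$, where $f$ is a $\rho$-form of degree $d$ and $b=j+\rho d$. For some $0<\kappa\leq1$ we have $|h-t^jf|\leq C|t|^{b+2\kappa}$ on $A$. Let
$$A_1=A\cap\{|f|\leq|t|^{\rho d+\kappa}\},\qquad A_2=A\setminus A_1.$$

On $A_1$ we have $(|w|^d/|f|)^{2\eta}\geq|t|^{-2\eta\kappa}$. Taking $\e=\eta\kappa$ in \eqref{e:key}, we see that the integral \eqref{e:gain} over $A_1$ is finite for $\gamma\leq\eta\kappa$.

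On $A_2$ we have $|h|\geq\frac12|t|^{b+\kappa}\geq\frac12|t|^{M\lambda\rho+1}$. Hence $|t|^{2\lambda\rho+2/M}e^{-2\varphi}\in L^M(A_2)$. By \eqref{e:dual} and H\"older's inequality, the integral over $A_2$ is finite for $\gamma\leq1/M$. This proves \eqref{e:gain}.

Let $g$ be a monomial in $w$ of degree $m$. Apply Lemma \ref{l:cut} on a small ball minus $\{t=0\}$, with weight $\varphi+\log|t|$, with $R=|t|^\rho$, and with $2\rho\e\leq\gamma$. We obtain a holomorphic $G$ such that $|G-\chi g|^2|t|^{-2}e^{-2\varphi}$ is integrable. The function $|\chi g|^2e^{-2\varphi}$ is integrable by \eqref{e:key} with $f=1$. So $G$ extends across $\{t=0\}$ and belongs to $\I(\varphi)$.

Near a point $(w,0)$ with $w\neq0$, we have $\chi=1$, and $|G-g|^2|t|^{-2}$ is integrable. Thus $G(\cdot,0)=g$. This shows that $\m^m\subset\I(\varphi)|_{t=0}$, a contradiction.
\end{proof}

The second application is needed only in Sections 4 and 5. It is a variant of Chen's argument \cite{Chen} for the continuity of weighted Bergman kernels.

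\begin{Lemma}\label{l:semi}
Let $B\Subset B'$ be balls centred at $0\in\C^p$, of radii at most $1$. Let $\varphi\leq0$ be psh on $B'$, with $e^{-2\varphi}$ locally integrable on $B'\setminus\{0\}$. Let $g\in\I(\varphi)$ be a polynomial, and let $\kappa>0$. There is a constant $C$ such that, for every psh $\varphi'\leq0$ close enough to $\varphi$ in $L^1_{loc}(B')$, some holomorphic $G$ on $B$ satisfies
$$\int_B|G-g|^2<\kappa,\qquad\int_B|G|^2e^{-2\varphi'}\leq C.$$
\end{Lemma}

\begin{proof}
Choose $0<\e\leq1$ with $g\in\I(\varphi+\e\log|w|)$. For a small constant $R$, both $\int_{|w|\leq2R}|g|^2$ and the right side in Lemma \ref{l:cut} are less than $\kappa/4$. By Theorem \ref{t:DK} on $\overline B\cap\{|w|\geq R\}$, the latter bound persists for $\varphi'$ near $\varphi$, and $\int_B|\chi g|^2e^{-2\varphi'}$ stays bounded. Apply Lemma \ref{l:cut} to $\varphi'$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

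\subsection{Dimension of the zero set}

The following lemma is essentially a case of the main theorem of \cite{GZres}, and the argument is taken from there.

\begin{Lemma}\label{l:dim}
Let $L$ be a germ of submanifold of dimension $p$. Assume that $u|_L$ is ordinary with Lelong number $k+p-1$, and that $\I(u)|_L\subset\m^k$, where $k\geq1$. Then $\I(u)|_L=\m^k$ and $\dim V(\I(u))=n-p$.
\end{Lemma}

\begin{proof}
The first assertion follows from Lemma \ref{l:ord}(2) and Theorem \ref{t:OT}(2). Choose coordinates $(w,t)\in\C^p\times\C^{n-p}$ with $L=\{t=0\}$. Then $\OO_o/\I(u)$ is finite over $\C\{t\}$, so it suffices to show that $\I(u)\cap\C\{t\}=0$.

Suppose that $h\neq0$ lies in this intersection. By Theorem \ref{t:open} and Lemma \ref{l:trick}, there is $\delta>0$ such that $\I((1-\delta\eta)u+\eta\log|h|)\subset\I(u)$ for small $\eta>0$. Choose $b\in\C^{n-p}$ such that $s\mapsto h(sb)$ has finite order $q$, and take $\eta q<1$. By Lemma \ref{l:ord}(2), $\m^{k-1}\subset\I((1-\delta\eta)u|_L)$. Apply Theorem \ref{t:OT}(1) in the variables $(w,s)$, and then Theorem \ref{t:OT}(2) to $(w,s)\mapsto(w,sb)$. We get $\m^{k-1}\subset\I(u)|_L$, a contradiction.
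\end{proof}

\subsection{Families with one parameter}

The core of the proof is the following statement.

\begin{Proposition}\label{p:one}
Let $p\geq2$, $k\geq1$ and $\nu=k+p-1$. Let $U(w,t)$ be psh near $0\in\C^p\times\C$, and assume that

{\rm(H1)} $U(\cdot,0)$ is ordinary with Lelong number $\nu$;

{\rm(H2)} $\I(U)|_{t=0}\subset\m^k$;

{\rm(H3)} $\I(U)\subset(w):=(w_1,\dots,w_p)$.

\noindent Then $U\leq\nu\log|w|+O(1)$ and $\I(U)=(w)^k$.
\end{Proposition}

We keep these hypotheses until the proposition is proved. By Theorem \ref{t:OT}(2), they also hold for $U(w,t^q)$, for every integer $q\geq1$.

Let $\PP$ be the space of polynomials of degree less than $k$ in $p$ variables. A \emph{monic system} is a tuple $F=(F_\alpha)_{|\alpha|=k}$ of the form
$$F_\alpha=w^\alpha+\sum_{|\beta|<k}c_{\alpha\beta}(t)w^\beta,\qquad c_{\alpha\beta}\in\C\{t\}.$$
Every polynomial in $w$ is congruent to an element of $\PP$ modulo the $F_\alpha(\cdot,0)$.

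The idea is that the Lelong number on $\{t=0\}$ can be raised by almost $1$ before monic systems disappear from the multiplier ideal. We use this room to perturb the weight. For a function $f$ and parameters $d,c,\eta,\e$, put
\begin{equation}\label{e:S}
S_f=a\log|w|+\eta\log|f|+(1-\e)\log|t|,\qquad a=1+(1-c)\nu-\eta d-\e.
\end{equation}
Thus $c\nu+a+\eta d=k+p-\e$.

\begin{Lemma}\label{l:monic}
Let $f$ be a holomorphic germ such that $f(\cdot,0)$ is a nonzero homogeneous polynomial of degree $d$. There is $\eta_0>0$ such that, for $0<\eta\leq\eta_0$, $0<c\leq1$ and $0<\e<1/2$, we have $a>0$ and $\I(cU+S_f)$ contains a monic system.
\end{Lemma}

\begin{proof}
Take $\eta_0$ as in Lemma \ref{l:ord}(2), with $\eta_0d\leq1/2$. By Theorem \ref{t:OT}(1), the ideal $J=\I(cU+S_f)$ satisfies $J|_{t=0}\supset\m^k$. By the preparation theorem, $\OO_0/J$ is generated by $\PP$ over $\C\{t\}$. Express each $w^\alpha$ in terms of these generators.
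\end{proof}

\subsection{Rescaling the fibres}

The next lemma says that the multiplier subscheme does not split at the scale $|w|\sim|t|^r$.

\begin{Lemma}\label{l:scale}
Suppose that $U\leq\nu\theta_r+O(1)$ for an integer $r\geq1$, so that
$$\varphi(x,t)=U(t^rx,t)-r\nu\log|t|$$
extends to a psh function near $E=\C^p\times\{0\}$. Then $\I(\varphi)|_{t=0}\subset\m^k$ at $x=0$.
\end{Lemma}

\begin{proof}
Throughout the proof, $0<\e<1/(r+1)$.

\emph{Step 1. Monic systems for $\varphi$.}
Let $f\in\C\{t\}[x]$ be such that both $f$ and $f(\cdot,0)$ have degree $d$ in $x$. Lemma \ref{l:monic} applies to $f^*(w,t)=t^{rd}f(w/t^r,t)$. It gives a monic system $F$ in $\I(cU+S_{f^*})$. Put $F'(x,t)=t^{-rk}F(t^rx,t)$, and define $S_f$ by \eqref{e:S} in the variables $(x,t)$. The substitution $w=t^rx$ shows that
\begin{equation}\label{e:scaled}
|F'|^2\exp\big(-2(c\varphi+S_f-r\e\log|t|)\big)\quad\text{is integrable near each point of }E.
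\end{equation}
The coefficient of $\log|t|$ in $S_f-r\e\log|t|$ is $1-(r+1)\e>0$. So $F'$ is locally square integrable and has no pole. Hence $F'$ is a monic system in $(x,t)$. When $c=1$, it lies in $\I(\varphi)$ at every point of $E$.

\emph{Step 2. The ideal on $E$.}
By Step 1 with $f=1$ and $c=1$, only finitely many summands of
$$Q=\bigoplus_{y\in E}\OO_y/\I(\varphi)_y$$
are nonzero, and $Q/tQ$ is spanned by $\PP$. By the preparation theorem and Nakayama's lemma, $Q$ is generated by $\PP$ over $\C\{t\}$. Let $I$ be the kernel of $\C[x]\to Q/tQ$. We claim that
\begin{equation}\label{e:uni}
I\cap\PP=0.
\end{equation}

Otherwise, multiplying by a power of $x_1$, we find $g\in I$ of degree exactly $k-1$. There is $g_1\in\PP\otimes\C\{t\}$ such that $G'=g-tg_1$ vanishes in $Q$. The function $G(w,t)=t^{r(k-1)}G'(w/t^r,t)$ is holomorphic, and $G(\cdot,0)$ is the top homogeneous part of $g$. We show that $G\in\I(U)$, which contradicts (H2).

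Fix a large constant $C_1$. Since $\nu=k-1+p$, the substitution $w=t^rx$ turns the integral of $|G|^2e^{-2U}$ over $\{|w|\leq C_1|t|^r\}$ into that of $|G'|^2e^{-2\varphi}$ over $\{|x|\leq C_1\}$. The latter is finite when $t$ ranges over a small disc.

On $\{|w|\geq C_1|t|^r\}$ we have $|G|\leq C|w|^{k-1}$. Let $F$ be the system of Step 1 for $f=1$ and $c=1$. As $F'$ has no pole, the coefficients of $F$ satisfy $c_{\alpha\beta}=O(|t|^{r(k-|\beta|)})$. So $|F|\geq|w|^k/C$ on this set if $C_1$ is large. On the same set, $|w|^\e|t|^{\e-1}\geq1$. Therefore
$$|G|^2e^{-2U}\leq C|F|^2|w|^{-2+2\e}|t|^{-2+2\e}e^{-2U}$$
there, and the right side is integrable. This proves \eqref{e:uni}.

Division with remainder in $\PP$ now gives the following fact.

\smallskip
$(*)$ \emph{If a monic system $F'$ lies in $\I(\varphi)$ at every point of $E$, then $F'(\cdot,0)$ generates $I$.}
\smallskip

In particular, $F'(\cdot,0)$ then generates the stalk $I_0$ of $\I(\varphi)|_{t=0}$ at $x=0$.

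\emph{Step 3. An upper bound for $\varphi$.}
By (H3), $e^{-2\varphi}$ is not integrable near the points $(0,t)$ with $t\neq0$ small. So $I_0$ is a proper ideal of finite colength. Let $l$ be its order, and let $m\geq0$ be the largest integer with $\m^m\not\subset I_0$. Then $l\leq m+1$. Put $\rho=1/(m+2)$.

Let $f$ be a $\rho$-form, and take $F'$ as in Step 1 with $c=1$ and $\eta=\eta_0$. By $(*)$, $|F'(x,0)|\geq|x|^{m+1}/C$ near $0$. On $\Lambda_\rho$ we have $|t|\leq|x|^{m+2}$, so that $|F'(x,t)|\geq|x|^{m+1}/C$ there, near $0$. Hence \eqref{e:scaled} shows that
$$|x|^{2m}\big(|x|^d/|f|\big)^{2\eta}|t|^{-2+2(r+1+\rho)\e}e^{-2\varphi}$$
is integrable on $\Lambda_\rho$ near $0$. As $\e$ is arbitrarily small, Proposition \ref{p:key} gives
\begin{equation}\label{e:upper}
\varphi\leq(m+p)\theta_\rho+O(1).
\end{equation}

\emph{Step 4. Replacing a part of $\varphi$ by a cone.}
This is the only place where $p\geq2$ is used. Let $d=\dim\PP$. Lift the classes of the $d+1$ monomials $x_1^ix_2^{d-i}$ through a surjection $\C\{t\}^d\to Q$. The lifts satisfy a linear relation over $\C\{t\}$. After division by a power of $t$, one coefficient of this relation is a unit. We obtain
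$$f=\sum_{i=0}^db_i(t)x_1^ix_2^{d-i},\qquad f(\cdot,0)\neq0,$$
which lies in $\I(\varphi)$ at every point of $E$.

Apply Theorem \ref{t:open} and Lemma \ref{l:trick} at the finitely many points supporting $Q$. We find $0<\eta\leq\eta_0$ and $c=1-\delta\eta\in(0,1)$ such that $\I(c\varphi+\eta\log|f|)\subset\I(\varphi)$ at every point of $E$. Take $F'$ as in Step 1 with these $f,c,\eta$. By \eqref{e:scaled} and $(*)$, the tuple $F'(\cdot,0)$ generates $I_0$. So a monomial $x^\beta$ with $|\beta|=l$ occurs in $F'$.

By \eqref{e:upper} and $|f|\leq C|x|^d$, the weight in \eqref{e:scaled} is at most
$$\big(c(m+p)+1+(1-c)\nu-\e\big)\theta_\rho+\big(1-(r+1)\e\big)\log|t|+O(1)$$
near $0$. Apply Lemma \ref{l:theta}(2) to $x^\beta$, and let $\e\to0$. This yields
$$l+p-1\geq c(m+p)+(1-c)\nu\geq c(l+p-1)+(1-c)\nu.$$
Since $c<1$, we get $l+p-1\geq\nu$, that is, $l\geq k$.
\end{proof}

\subsection{Proof of Proposition \ref{p:one}}

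By Lemma \ref{l:theta}(1), there is a largest $\sigma\in[0,\infty]$ with $U\leq\nu\theta_\sigma+O(1)$. Suppose that $\sigma<\infty$. Choose a rational $\rho>\sigma$ such that $(\sigma,\rho]$ contains no element of $\frac1{k!}\mathbb{Z}$.

Let $f$ be a $\rho$-form of degree $d$. Lemma \ref{l:monic}, with $c=1$ and $\eta=\eta_0$, gives a monic system $F$ in $\I(U+S_f)$. We claim that, if $\e$ is small, every monomial $t^jw^\beta$ with $|\beta|<k$ occurring in $F$ satisfies
\begin{equation}\label{e:slope}
j>(k-|\beta|)\sigma.
\end{equation}

For $\sigma=0$ this is (H2). Let $\sigma>0$. Since $\log|f|\leq d\theta_\sigma+O(1)$, we have
\begin{equation}\label{e:Fin}
F_\alpha\in\I\big(U+(1-\e)\theta_\sigma+(1-\e)\log|t|\big).
\end{equation}
Lemma \ref{l:theta}(2) gives $j>(k-|\beta|)\sigma-\e(1+\sigma)$. As $j$ is an integer, $j\geq(k-|\beta|)\sigma$ once $\e$ is small in terms of $\sigma$ and $k$.

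Suppose that equality holds for some monomial. Then $\sigma=r/q$ with coprime positive integers $r,q$. Put
$$\varphi(x,\tau)=U(\tau^rx,\tau^q)-r\nu\log|\tau|,\qquad F'(x,\tau)=\tau^{-rk}F(\tau^rx,\tau^q).$$
The tuple $F'$ is holomorphic and contains the monomial $x^\beta$. Changing variables in \eqref{e:Fin}, we see that $|F'|^2e^{-2\varphi}|\tau|^{2\e(r+q)-2}$ is integrable near $0$. For $\e\leq1/(r+q)$, this gives $F'_\alpha\in\I(\varphi)$ for all $\alpha$. That contradicts Lemma \ref{l:scale} applied to $U(w,\tau^q)$, and \eqref{e:slope} follows.

The ratios $j/(k-|\beta|)$ lie in $\frac1{k!}\mathbb{Z}$, so they all exceed $\rho$. Hence $F_\alpha=w^\alpha+o(|w|^k)$ on $\Lambda_\rho$, and $|F|\geq|w|^k/C$ there, near $0$. It follows that
$$|w|^{2(k-1)}\big(|w|^d/|f|\big)^{2\eta}|t|^{-2+2(1+\rho)\e}e^{-2U}$$
is integrable on $\Lambda_\rho$ near $0$, for all small $\e$. By (H2), Proposition \ref{p:key} applies with $m=k-1$. It gives $U\leq\nu\theta_\rho+O(1)$, contrary to the choice of $\sigma$.

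Thus $U\leq\nu\log|w|+O(1)$, and so $\I(U)\subset(w)^k$. Since $\I(U)|_{t=0}=\m^k$ by Lemma \ref{l:dim}, Nakayama's lemma gives $\I(U)=(w)^k$. \qed

\subsection{Families with several parameters}

We deduce a stronger form of Theorem \ref{t:main}(2), in which nothing is assumed about $\nu(u,o)$.

\begin{Theorem}\label{t:L}
Let $p\geq2$, $k\geq1$ and $\nu=k+p-1$. Let $L\ni o$ be a germ of submanifold of dimension $p$ such that $u|_L$ is ordinary with Lelong number $\nu$. If $\I(u)|_L\subset\m^k$, then near $o$ the set $Z=\{z:\nu(u,z)\geq\nu\}$ is a submanifold of codimension $p$ through $o$, transversal to $L$, and $\I(u)=I_Z^k$.
\end{Theorem}

\begin{proof}
Choose coordinates $(w,t)\in\C^p\times\C^{n-p}$ with $L=\{t=0\}$, and put $V=V(\I(u))$. By Lemma \ref{l:dim}, the projection $t:V\to(\C^{n-p},0)$ is finite and surjective.

Let $(a(s),b(s))$ be a holomorphic arc in $V$ through $o$, and put $\Phi(w,s)=(w+a(s),b(s))$. By Theorem \ref{t:OT}(2), $u\circ\Phi$ satisfies (H1)--(H3). Therefore
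\begin{equation}\label{e:arc}
u\circ\Phi\leq\nu\log|w|+O(1),\qquad(w)^k=\I(u\circ\Phi)\subset\big(\Phi^*\I(u)\big).
\end{equation}
In particular $\Phi^{-1}(V)=\{w=0\}$, so $V$ contains no other arc over $b(s)$. The curve selection lemma, applied to $V\times_{\C^{n-p}}V$, shows that the projection is injective near $o$. Hence $V$ is the graph of a holomorphic map. We may assume that $V=\{w=0\}$ and that $u<0$ on $\{|w|<1,|t|<1\}$.

Let $b\in\C^{n-p}$ be a unit vector. By \eqref{e:arc}, the function $u(w,sb)$ has Lelong number at least $\nu$ at $(0,s)$ for small $s$. By Theorem \ref{t:siu}, this holds for all $|s|<1$. The Schwarz lemma on each fibre now gives $u\leq\nu\log|w|$. (If $n=p$, this follows directly from the hypothesis.) Thus $V\subset Z$ and $\I(u)\subset(w)^k$. Nakayama's lemma gives $\I(u)=(w)^k$.

Finally, let $(a(s),b(s))$ be an arc through $o$ in the analytic set $Z$. The Schwarz lemma gives $u(w,b(s))\leq\nu\log|w-a(s)|+O(1)$. Since $\nu\geq p$, the multiplier ideal of $u(w,b(s))$ vanishes on $\{w=a(s)\}$. By \eqref{e:arc} for the arc $(0,b(s))$, this ideal is $(w)^k$. So $a=0$, and $Z=V$.
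\end{proof}

\subsection{End of the proof of Theorem \ref{t:main}}

Let $L$ be a submanifold as in the definition of $p(u)$, and assume that $\I(u)\subset\m^k$. If $\nu<k+p(u)-1$, then Lemma \ref{l:ord}(2) and Theorem \ref{t:OT}(2) give $\m^{k-1}\subset\I(u)|_L$, which is impossible. So $\nu\geq k+p(u)-1\geq k+p-1$.

Assume in addition that $\nu=k+p-1$. Then $p=p(u)$. If $p\geq2$, Theorem \ref{t:L} gives the conclusions in $(2)$.

If $p=1$, then $V(\I(u))$ contains an irreducible hypersurface $\{f_1=0\}$, by Lemma \ref{l:dim}. By Theorems \ref{t:skoda} and \ref{t:siu}, $u=\log|f_1|+u_1$ with $u_1$ psh. Put $k_1=k-\ord f_1$. Then $\nu(u_1,o)=k_1\geq0$ and $\I(u)=f_1\I(u_1)$, so that $\I(u_1)\subset\m^{k_1}$. By induction on $k$, we get $u=\log|f|+v$ with $\ord f=k$ and $\nu(v,o)=0$. Theorem \ref{t:skoda} gives $\I(u)=f\I(v)=(f)$.

The last equality also proves the converse in $(1)$. For the converse in $(2)$, write $Z=\{w=0\}$ with $w\in\C^p$. The Schwarz lemma gives $u\leq\nu\log|w|+O(1)$, whence $\I(u)\subset(w)^k\subset\m^k$. \qed

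\begin{Remark}
The rigidity disappears as soon as $\nu>k+p-1$. For $p<n$ and large $N$, the weight $u=\nu\log\max(|w|,|t|^N)$ on $\C^p\times\C^{n-p}$ has Lelong number $\nu$, $p(u)\geq p$ and $\I(u)\subset\m^k$, but its singularity is isolated.
\end{Remark}

\section{Tangents and reformulations of Theorem \ref{t:main}}

\subsection{A lower bound for $p(u)$}

Following Kiselman \cite{Kis}, a \emph{tangent} of $u$ is a psh function $\hat u$ on $\C^n$ which is the $L^1_{loc}$ limit of a sequence
$$u_j(z)=u(r_jz)-\sup_{|\zeta|\leq r_j}u(\zeta),\qquad r_j\to0.$$
Tangents exist, and they satisfy $\hat u(\lambda z)=\hat u(z)+\nu(u,o)\log|\lambda|$. They need not be unique.

\begin{Proposition}\label{p:tangent}
Let $p\leq n$. If $V(\I(\hat u))$ is empty or has codimension at least $p$ for some tangent $\hat u$, then $p(u)\geq p$.
\end{Proposition}

\begin{proof}
Put $\nu=\nu(u,o)$. The set $V(\I(\hat u))$ is a cone. Pass to a subsequence and apply Fubini's theorem on the Grassmannian. For almost every linear subspace $L$ of dimension $p$, the function $e^{-2\hat u}$ is locally integrable on $L\setminus\{0\}$, and $u_j|_L\to\hat u|_L$ in $L^1_{loc}(L\setminus\{0\})$. By compactness of families of psh functions, the convergence holds in $L^1_{loc}(L)$. By Theorem \ref{t:open} and homogeneity, $e^{-2c_0\hat u}$ is locally integrable on $L\setminus\{0\}$ for some $c_0>1$.

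Given $0<\e<1$, choose an integer $l\geq0$ with $a=l+p-c_0\nu-\e\geq0$. The weights $\varphi_j=c_0u_j|_L+a\log|w|$ have Lelong number at least $l+p-\e$, so $\I(\varphi_j)\subset\m^l$. Their limit is logarithmically homogeneous of degree $l+p-\e$, and its multiplier ideal contains $\m^l$. Apply Lemma \ref{l:semi} to the monomials of degree $l$. By Nakayama's lemma, $\I(\varphi_j)=\m^l$ for large $j$.

Undoing the dilation, we find that $|w|^{2c_0\nu-2p+2\e}e^{-2c_0u}$ is integrable on $L$ near $o$. As $\e$ is arbitrary, $\nu(u|_L,o)=\nu$ and $u|_L$ is ordinary.
\end{proof}

\subsection{Ideals and currents}

Both corollaries below follow from Theorem \ref{t:main} and Proposition \ref{p:tangent}.

\begin{Corollary}
Let $f$ be a tuple of holomorphic germs of order $d$, and let $f_d$ be its homogeneous part of degree $d$. Let $2\leq p\leq n$ and $\nu\geq p$ be integers, and assume that $V(\I(\frac\nu d\log|f_d|))$ has codimension at least $p$. Then $\I(\frac\nu d\log|f|)\subset\m^{\nu-p+1}$ if and only if $f$ vanishes to order $d$ along a germ of submanifold of codimension $p$.
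\end{Corollary}

For $f=f_d$ and $\nu=p$, this recovers the characterization of cones in \cite{DEM}.

\begin{Corollary}
Let $T$ be a closed positive $(1,1)$-current of integer degree $\nu$ on $\mathbb{CP}^N$. Suppose that the zero set of its multiplier ideal sheaf $\I(T)$ has codimension at least $p$, where $2\leq p\leq\min(N,\nu)$. Then $H^0(\mathbb{CP}^N,\OO(\nu-p)\otimes\I(T))=0$ if and only if $T$ has Lelong number $\nu$ along a linear subspace of codimension $p$.
\end{Corollary}

\begin{proof}
Let $u$ be a logarithmically homogeneous potential of $T$ on $\C^{N+1}$. Up to a constant, it is its own tangent. The ideal $\I(u)$ is homogeneous, so the vanishing of $H^0$ gives $\I(u)\subset\m^{\nu-p+1}$. By Theorem \ref{t:main}, $Z$ is a smooth cone, hence a linear subspace. Conversely, a section would vanish to order $\nu-p+1$ along the subspace, and this exceeds its degree.
\end{proof}

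\section{Proof of Theorem \ref{t:two}}

\subsection{Integration along the fibres}

We construct $v$ by integrating along the fibres, as in the analytic approach to subadjunction \cite{BP}. Minus the logarithm of a fibre integral need not be psh, so we compare it with a determinant of Bergman kernel jets.

\begin{Proposition}\label{p:fibre}
Let $L\ni o$ be a germ of submanifold of dimension $p$. If $\I(u)|_L\supset\m$ and $\I(cu|_L)\supset\m$ for all $0<c<1$, then $\I(u)$ has the form \eqref{e:list}.
\end{Proposition}

\begin{proof}
Choose coordinates $(w,t)\in\C^p\times\C^{n-p}$ with $L=\{t=0\}$ and $w_i\in\I(u)$. Then $\I(u)=(w)+J\OO_o$, where $J=\I(u)\cap\C\{t\}$. If $J=0$, take $v=-\infty$. If $1\in J$, take $v=0$. Otherwise fix $0\neq h\in J$.

\emph{Step 1. Changing the weight.}
Choose $\delta>0$ with $h\in\I((1+\delta)u)$. Next choose $0<\eta<1/\delta$ with $\I(u+\eta\log|h|)=\I(u)$, and then $M>1$ with $c=(1-\delta\eta)M/(M-1)<1$. Let the tuple $f$ generate $\I(Mu)$, and put
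$$\varphi=\frac{1-\delta\eta}{M-1}\log|f|,\qquad\psi=\varphi+\eta\log|h|.$$
By Lemma \ref{l:trick}, $e^{-2u}$ is integrable where $(M-1)u\leq\log|f|$ or $\delta u\leq\log|h|$. Elsewhere $u\geq\psi$. Hence $\I(\psi)\subset\I(u)$. By Theorem \ref{t:OT}(3), $\varphi\geq cu-O(1)$. Therefore
$$\I(\psi)=\I(u),\qquad\I(\varphi|_L)\supset\m.$$

By Theorem \ref{t:open}, there are an integer $N\geq1$ and small balls $B\subset\C^p$, $\Delta\subset\C^{n-p}$ such that $|w|^2e^{-2(1+1/N)\psi}$ and $|h|^2e^{-2\varphi}$ are integrable on $B\times\Delta$. We may also assume that $\varphi<0$ and $|h|<1$ near $\overline{B\times\Delta}$, and that $e^{-2\varphi(\cdot,0)}$ is locally integrable near $\overline B\setminus\{0\}$.

\emph{Step 2. The function $v$.}
For $G$ holomorphic on $B$, put $\|G\|_t^2=\int_B|G|^2e^{-2\varphi(\cdot,t)}$. Let $K(t)$ be the Gram matrix, for the dual norm, of the functionals giving the Taylor coefficients at $0$ of order at most $N$. Put
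$$v_0=\tfrac12\log\det K,\qquad v=v_0+\eta\log|h|.$$
For a smooth strictly psh weight, these functionals span a Griffiths negative subbundle of the dual of the bundle in Theorem \ref{t:B}, so $\log\det K$ is psh. Let such weights decrease to $\varphi$. By Montel's theorem and monotone convergence, the dual norms decrease to those of $\varphi$. Hence $v_0$ and $v$ are psh. They are finite almost everywhere, since $\|1\|_t<\infty$ for almost every $t$. From now on we consider only such $t$, and constants are independent of $t$.

Let $|\cdot|_t$ be the quotient norm on the space of $N$-jets, and let $|\cdot|$ be the Euclidean norm in the monomial basis. Then $|y|\leq C|y|_t$ for all jets $y$, and $e^{-v_0(t)}$ is the $|\cdot|_t$-norm of the exterior product of the monomials. Put $\mu(t)=|1|_t\geq1/C$. We claim that, after shrinking $\Delta$,
\begin{equation}\label{e:mu}
C^{-1}\mu\leq e^{-v_0}\leq C\mu.
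\end{equation}

Since $e^\varphi$ is continuous, $\varphi(\cdot,t)\to\varphi(\cdot,0)$ in $L^1_{loc}$ as $t\to0$. For small $t$, Lemma \ref{l:semi} gives jets $y_\alpha(t)$, $1\leq|\alpha|\leq N$, which are close to $w^\alpha$ and satisfy $|y_\alpha(t)|_t\leq C$. On their span $Y_t$, the two norms are uniformly equivalent. Computing in the basis $(1,y_\alpha(t))$, we see that $e^{-v_0(t)}$ is comparable to $\inf_{y\in Y_t}|1-y|_t$. For $y\in Y_t$,
$$|y|_t\leq C|y|\leq C'|1-y|\leq C''|1-y|_t.$$
So this infimum is comparable to $|1|_t$, which proves \eqref{e:mu}.

\emph{Step 3. Comparison with the fibre integral.}
Clearly $\mu(t)\leq\|1\|_t$. Take $G$ with $N$-jet $1$ and $\|G\|_t=\mu(t)$. By Cauchy's estimates, $|G-1|\leq C\mu|w|^{N+1}$ on $\frac12B$. So $|G|\geq1/2$ for $|w|\leq C^{-1}\mu^{-1/(N+1)}$. Splitting $B$ at this radius and using Young's inequality, we obtain
$$\|1\|_t\leq2\mu+C\mu^{1/(N+1)}\|w\|_t\leq C\mu+C\|w\|_t^{1+1/N}.$$
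Square this and multiply by $|h|^{-2\eta}$. Together with \eqref{e:mu} and H\"older's inequality, this gives
$$C^{-1}e^{-2v(t)}\leq\int_Be^{-2\psi(\cdot,t)}\leq Ce^{-2v(t)}+C\int_B|w|^2e^{-2(1+1/N)\psi(\cdot,t)}.$$
The last term is integrable in $t$. Also, $e^{-2\psi}$ is integrable on the part of $B\times\Delta$ where $|w|$ exceeds any given positive number. Thus a germ $g(t)$ lies in $\I(v)$ if and only if it lies in $\I(\psi)=\I(u)$. That is, $J=\I(v)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:two}}

$(1)$ If $\I(u)=\OO_o$, take $v=0$. Otherwise Theorem \ref{t:main} gives $p(u)\leq\nu(u,o)<p+1$, so $p=p(u)$. By Lemma \ref{l:ord}(2) and Theorem \ref{t:OT}(2), Proposition \ref{p:fibre} applies to a submanifold $L$ as in the definition of $p(u)$.

Conversely, let $p<\nu<p+1$, and let $v(t)<0$ be a weight with $\I(v)\neq\C\{t\}$. By Theorem \ref{t:skoda}, $v\leq\log|t|+O(1)$. Put
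$$u=\nu\max\Big(\log|w|,\frac{v(t)}{\nu-p}\Big).$$
Then $u(w,0)=\nu\log|w|$ and $\nu(u,o)=\nu$, so $p(u)\geq p$. Each $w_i$ lies in $\I(u)$, since $u\geq\nu\log|w|$. Moreover, $\int_{|w|<1}e^{-2u(\cdot,t)}$ is comparable to $e^{-2v(t)}$. Hence $\I(u)=(w)+\I(v)\OO_o$.

$(2)$ Let $\nu(u,o)\leq2$. If $\I(u)\subset\m^2$, then $\I(u)$ is principal of order two, by Theorem \ref{t:main}. Otherwise, a general line $L$ satisfies $\I(u)|_L\supset\m$ and $\nu(u|_L,o)\leq2$. Then $\I(cu|_L)\supset\m$ for $c<1$, and Proposition \ref{p:fibre} applies with $p=1$. All the listed ideals occur, by $(1)$ and by the examples $u=0$ and $u=\log|f|$. \qed

\end{document}
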